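\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\VV{\mathcal{V}}

\begin{document}
\title[Change of Lattice and Irrational Lineality]{Integer Points in Convex Cones:\\ Change of Lattice and Irrational Lineality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the lattice points of a convex cone are generated, as a semigroup, by finitely many orbits of symmetries. For an arbitrary pointed closed convex cone, this happens for all lattices in $\QQ^n$ exactly when the translates of one rational polyhedral subcone cover the rational points. A single lattice is enough in dimension at most three, and in no higher dimension. We then give a necessary and sufficient condition for every polyhedral cone, pointed or not, and every lattice.
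\end{abstract}
\maketitle

\section{Introduction}

The integer points of a convex cone $C\subset\RR^n$ form its \emph{conical semigroup} $C\cap\ZZ^n$. When $C$ is rational polyhedral, this semigroup is finitely generated by Gordan's lemma, a basic fact in toric geometry and integer programming. Many natural cones are not rational polyhedral but have large groups of integer symmetries. Examples are the totally positive cones of number fields \cite{Shi}, the self-dual homogeneous cones of reduction theory \cite{AMRT}, and the non-homogeneous cones of Vinberg and Kac \cite{VK}. De Loera, Marsters, Xu and Zhang \cite{DMXZ} proposed counting generators up to symmetry, and showed that finitely many suffice for the positive semidefinite cones and for some Lorentz cones.

Throughout, $C\subset\RR^n$ is a closed, convex, full-dimensional cone, and a \emph{lattice} is a subgroup $\Lambda\cong\ZZ^n$ of $\QQ^n$. We write $\Gamma(C,\Lambda)$ for the group of linear automorphisms preserving both $C$ and $\Lambda$.

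\begin{definition}
The semigroup $C\cap\Lambda$ is \emph{$(R,G)$-finitely generated} if it is generated by $G\cdot R$ for some finite set $R\subset C\cap\Lambda$ and some finitely generated subgroup $G\subset\Gamma(C,\Lambda)$. The cone $C$ is of \emph{polyhedral type} if there is a rational polyhedral cone $\Pi\subset C$ whose translates under $\Gamma(C,\ZZ^n)$ cover $C\cap\QQ^n$.
\end{definition}

The second notion is due to Looijenga \cite{Loo} for pointed cones. The first was studied systematically by Blekherman, De Loera, Xu and Zhang \cite{BDXZ}. They found obstructions for two classes of nonpolyhedral cones, and treated all cones in the plane and the pointed polyhedral cones in $\RR^3$. For a \emph{simple} cone, that is, a cone over a simplex, they proved $(R,G)$-finite generation when the extreme rays are the eigenvectors of a rational matrix with distinct eigenvalues \cite[Theorem 5]{BDXZ}, and they conjectured the converse.

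The only non-pointed cones classified in \cite{BDXZ} are half-planes. When the lineality space is irrational, the lattice projects to a nondiscrete subgroup of the quotient, and there need not be any Hilbert basis. Battaglia and Prato \cite[Theorem 5.1]{BP} show that Gordan's lemma in its usual form fails for all such subgroups.

\subsection{Our Contributions}
Our first result applies to all pointed cones, with no algebraic or regularity assumption.

\begin{theorem}\label{thm:general}
For a pointed cone $C\subset\RR^n$ the following are equivalent.
\begin{enumerate}
\item $C$ is of polyhedral type.
\item $C\cap\Lambda$ is $(R,G)$-finitely generated for every lattice $\Lambda$.
\item $C\cap\Lambda$ is $(R,G)$-finitely generated for the $2^n-1$ lattices containing $\ZZ^n$ with index two.
\end{enumerate}
\end{theorem}

In low dimension one lattice is enough. This extends the characterizations in \cite{BDXZ} to all convex cones in $\RR^3$.

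\begin{theorem}\label{thm:3d}
Let $n\le3$ and let $C\subset\RR^n$ be a cone, pointed or not. Then $C\cap\ZZ^n$ is $(R,G)$-finitely generated if and only if $C$ is of polyhedral type. This equivalence fails for every $n\ge4$.
\end{theorem}

Next let $C$ be polyhedral, with lineality space $L$. The span of $L\cap\QQ^n$ splits off as a direct factor of $(C,\Lambda)$ and affects neither property, so we assume $L\cap\QQ^n=0$. Let $E$ be the algebra of rational matrices having every facet normal of $C$ as a left eigenvector. It is a product of number fields (Lemma~\ref{lem:blocks}), so $\QQ^n$ is a direct sum of \emph{blocks} $W$, one for each factor $K$ of $E$, and $W$ is a vector space over $K$.

The real span of a $K$-subspace $X\subset W$ is $X_\RR=\bigoplus_vX^v$, where $v$ runs over the archimedean places of $K$ and $X^v=X\otimes_KK_v$. We write $x^v$ for the components of a vector or scalar, and put $C_X=C\cap X_\RR$ and $C_X^v=C\cap X^v$. A \emph{stratum} is the $\QQ$-span of the rational points of a face of $C_W$; it is a $K$-subspace. We call $W$ \emph{facewise rational} if, for every stratum $X$ and real place $v$, the cone $C_X^v$ is generated by finitely many vectors $r^v$ with $r\in C\cap X$. For $K=\QQ$ this says that $C_W$ is rational.

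\begin{theorem}\label{thm:stable}
Let $C$ be a polyhedral cone containing no rational line. Then $C\cap\Lambda$ is $(R,G)$-finitely generated for every lattice $\Lambda$ if and only if every block is facewise rational and satisfies one of the following: $K=\QQ$; or $\dim_KW=1$; or $C_W^v=W^v$ for some place $v$.
\end{theorem}

The last alternative occurs only for non-pointed cones. It allows fields with complex places, and arbitrary polytopes with algebraic vertices.

\begin{corollary}\label{cor:special}\leavevmode
\begin{enumerate}
\item The integer points of a half-space $\{\ell\ge0\}\subset\RR^n$ are $(R,G)$-finitely generated if and only if $\ell(\QQ^n)=cK$ for a real number $c$ and a number field $K\subset\RR$.
\item If $K\subset\RR$ is a number field and a pointed full-dimensional cone $P\subset\RR^m$ is generated by finitely many vectors of $K^m$, then $P\cap\OO_K^m$ is generated by finitely many orbits of the positive units.
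\item A simple cone is $(R,G)$-finitely generated for every lattice if and only if its extreme rays are the eigenvectors of a rational matrix with distinct eigenvalues.
\end{enumerate}
\end{corollary}

By part (3), the conjecture of \cite{BDXZ} is true when all lattices are taken into account. For a single lattice it is not (Example~\ref{ex:star}). The exact criterion for a single lattice needs some more notation. Fix $\Lambda$ and a block $W$, let $z_W$ be the component of $z$ in $W$, and put
\[
N_v=\{x\in W:x^v\in L\},\qquad D=\sum_vN_v,\qquad
\Lambda[X]=\{z\in\Lambda: z_W\in X,\ z-z_W\in C\}.
\]
We say that $K$-subspaces $X_1,\dots,X_k$ \emph{add integrally} if $\Lambda[\sum X_j]=\sum\Lambda[X_j]$. If $\Lambda$ is the direct sum of its intersections with the blocks, this is the equality of lattices $\Lambda\cap\sum X_j=\sum(\Lambda\cap X_j)$. In general it also involves the way $\Lambda$ links $W$ to the other blocks.

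\begin{definition}
Let $K$ be totally real and $P=\prod_vP^v\subset X_\RR$ a pointed full-dimensional cone. It is an \emph{orthant} if $\dim_KX=1$. If $K$ is quadratic with places $\sigma,\tau$, then $P$ is
\begin{itemize}
\item a \emph{star} if, in some $K$-linear coordinates $a,b_1,\dots,b_k$ with $k\ge1$, it is defined by $a^\sigma,a^\tau\ge0$ and $b_j^\sigma,(a-b_j)^\tau\ge0$ for all $j$;
\item a \emph{pinwheel} if $\dim_KX=2$, $P^\sigma=\cone(p^\sigma,q^\sigma)$ and $P^\tau=\cone(s^\tau,t^\tau)$ for some $p,q,s,t\in P\cap X$ spanning four distinct $K$-lines.
\end{itemize}
For places $v\ne w$, a \emph{$(v,w)$-pair} $(H,s)$ of $P$ is a decomposition $X=H\oplus Ks$ with $s\in P$, such that $H^v$ is spanned by a facet of $P^v$ and $s^w$ spans an extreme ray of $P^w$.
\end{definition}

\begin{theorem}\label{thm:poly}
Let $C$ be a polyhedral cone containing no rational line, and $\Lambda$ a lattice. Then $C\cap\Lambda$ is $(R,G)$-finitely generated if and only if every block is facewise rational and every block with $K\ne\QQ$ satisfies the following.
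\begin{enumerate}
\item[(i)] For every stratum $X$, put $X_v=X\cap N_v$ and $D_X=\sum_vX_v$. Then the $X_v$ add integrally, $C_{D_X}=\sum_vC_{X_v}$, and the kernel of $\bigoplus_vX_v\to D_X$ is spanned by elements with at most two nonzero entries.
\item[(ii)] $C_W$ is the union of the cones $C_X+C_D$, taken over the strata $X$ such that $W=X\oplus D$ and $X,D$ add integrally.
\item[(iii)] For every nonzero stratum $X$ with $X\cap D=0$, the cone $C_X$ is a direct sum of orthants, stars and pinwheels, and $H,Ks$ add integrally for each of its pairs $(H,s)$.
\end{enumerate}
\end{theorem}

Condition (i) governs the subspace $D$, in which the lattice is dense modulo $L$. Condition (iii) governs the pointed strata, and (ii) says how the two parts fit together.

Section~\ref{sec:general} proves Theorem~\ref{thm:general} and the pointed case of Theorem~\ref{thm:3d}. Section~\ref{sec:poly} treats polyhedral cones. The examples in Section~\ref{sec:examples} show that each of (i)--(iii) can fail, and that Theorem~\ref{thm:general} needs pointedness. We do not characterize the nonpolyhedral cones of dimension at least four that are $(R,G)$-finitely generated for one given lattice.

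\section{General cones and change of lattice}\label{sec:general}

We may always replace $G$ by a subgroup of finite index, at the cost of enlarging $R$. In this section $C$ is pointed. A nonzero element of $C\cap\Lambda$ is \emph{indecomposable} if it is not a sum of two nonzero elements. The indecomposables generate the semigroup and belong to every generating set.

\subsection{Extreme interior points}
Let $\Gamma=\Gamma(C,\ZZ^n)$, and let $\VV$ be the set of extreme points of $\conv(\ZZ^n\cap\inte C)$. We use the following results from \cite[Theorem 3.8, Proposition-Definition 4.1, Corollary 4.15]{Loo}.

\begin{proposition}[Looijenga]\label{prop:loo}\leavevmode
\begin{enumerate}
\item If $\Pi\subset C$ is a rational polyhedral cone, then a compact subset of $\inte C$ meets $g\Pi$ for only finitely many $g\in\Gamma$.
\item $C$ is of polyhedral type if and only if $\Gamma$ has finitely many orbits on $\VV$. In that case $\Gamma$ is finitely generated.
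\end{enumerate}
\end{proposition}

By (1), translates of $\Pi$ that cover $C\cap\QQ^n$ also cover $\inte C$, so our definition agrees with the one in \cite{Loo}. Call $r\in\ZZ^n$ a \emph{summand} of $x$ if $r$ and $x-r$ lie in $C$.

\begin{lemma}\label{lem:summands}
Let $x\in\VV$. No summand of $x$ other than $x$ lies in $\inte C$, and distinct summands of $x$ are incongruent modulo every integer $N\ge2$.
\end{lemma}
\begin{proof}
If $r$ is an interior summand, then $x$ is the midpoint of the interior integer points $r$ and $2x-r$, so $r=x$. If $r\equiv s\pmod N$ are summands, then the two points
\[
x\pm\frac{s-r}{N}=\Bigl(1-\frac1N\Bigr)x+\frac{x\pm(s-r)}{N}
\]
are integral and interior, so $r=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (1) and let $\Lambda$ be a lattice. Its stabilizer $G$ has finite index in $\Gamma$, so it is finitely generated. The sum $\Pi'$ of finitely many suitable translates of $\Pi$ satisfies $G\Pi'\supset C\cap\QQ^n$. Taking for $R$ a finite generating set of $\Pi'\cap\Lambda$ gives (2). Clearly (2) implies (3).

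Assume (3) and let $x\in\VV$. Since $0$ and $x$ are summands, Lemma~\ref{lem:summands} gives $x\notin2\ZZ^n$. Thus $\Lambda=\ZZ^n+\ZZ\,x/2$ is one of the lattices in (3). We claim that $x/2$ is indecomposable in $C\cap\Lambda$. If $x/2=y+z$ in this semigroup, then one term, say $y$, lies in $\ZZ^n$. Then $2y$ is a summand of $x$ congruent to $0$ modulo $2$, so $y=0$.

For each of the finitely many $\Lambda$ in (3), the group $\Gamma\cap\Gamma(C,\Lambda)$ has finite index in $\Gamma(C,\Lambda)$, so it has finitely many orbits of indecomposables. Hence $\Gamma$ has finitely many orbits on $\VV$, and Proposition~\ref{prop:loo} gives (1).
\end{proof}

\subsection{Three-dimensional cones}

\begin{proposition}\label{prop:3d}
If $n\le3$, $C$ is pointed and $C\cap\ZZ^n$ is $(R,G)$-finitely generated, then $C$ is of polyhedral type.
\end{proposition}
\begin{proof}
We may assume that $C$ is not rational polyhedral, and that all elements of $G$ are congruent to the identity modulo $3$. Then $G$ is torsion-free by Minkowski's lemma. Let $h$ be the number of $G$-orbits of indecomposables. It suffices to show that the decomposable points of $\VV$ form finitely many orbits.

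Let $x=r_1+\dots+r_k\in\VV$ with $k\ge2$ and all $r_i$ indecomposable. By Lemma~\ref{lem:summands}, $x-r_i\in\partial C$. So there is a nonzero linear form $\xi_i\ge0$ on $C$ with $\xi_i(r_j)=0$ for $j\ne i$, and $\xi_i(r_i)=\xi_i(x)>0$. The $r_i$ are therefore independent, and $k=n$ would force $C=\cone(r_1,\dots,r_n)$. Hence $k=2$, $n=3$ and $r_1,r_2\in\partial C$.

Let $\Omega$ be the open convex disc of rays in $\inte C$. For each such decomposition, call the open segment of $\Omega$ between the rays of $r_1$ and $r_2$ a \emph{chord}. It determines $x$, as the $r_i$ are primitive. Its \emph{color} is the unordered pair of residues of $r_1,r_2$ modulo $3$, and $G$ preserves colors.

We claim that distinct chords of the same color are disjoint. Suppose the chords of $r_1+r_2$ and $s_1+s_2$ are distinct and meet. Then they have no common endpoint, and $a_1r_1+a_2r_2=b_1s_1+b_2s_2$ with positive coefficients. By symmetry and scaling, assume that $a_2=1$ is the largest coefficient. Then
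\[
s_1+s_2-r_2=a_1r_1+(1-b_1)s_1+(1-b_2)s_2\in C,
\]
so $r_2$ is a summand of $s_1+s_2$. By Lemma~\ref{lem:summands} it is congruent to neither $s_1$ nor $s_2$, and the colors differ.

We finish with the standard way of bounding a free splitting. Take $e\ge1$ orbits of chords of one color. By Proposition~\ref{prop:loo}(1) they form a locally finite family in $\Omega$. They cut $\Omega$ into regions, and the dual graph is a tree on which $G$ acts. An element preserving a chord fixes the interior point $r_1+r_2$, so it has finite order and is trivial. Let the quotient graph have $\nu$ vertices, of which $\nu_0$ have trivial stabilizer. By Bass--Serre theory \cite{Serre}, $G$ is the free product of the $\nu$ vertex groups and a free group of rank $e-\nu+1$. The minimal number of generators $d(\cdot)$ is additive on free products by Grushko's theorem \cite{LS}, so
\[
d(G)\ge e+1-\nu_0.
\]

A region with trivial stabilizer has as many sides as its degree in the quotient graph. So at most $2e/3$ orbits of such regions have three or more sides. The closure of a region with one or two sides contains an arc of $\partial\Omega$ starting at an endpoint of a chord. A given endpoint serves at most two regions in this way, one in each direction, so these regions form at most $2h$ orbits. Thus $\nu_0\le2e/3+2h$ and $e<3d(G)+6h$. There are finitely many colors, hence finitely many orbits of chords.
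\end{proof}

\section{Polyhedral cones with arbitrary lineality space}\label{sec:poly}

\subsection{Properties of blocks and strata}
Let $C$ be polyhedral with $L\cap\QQ^n=0$, and let $S=C\cap\Lambda$. Choose an inner normal $\ell$ for each facet and put $\|x\|=\sum_\ell|\ell(x)|$. This seminorm is additive on $C$ and vanishes exactly on $L$.

For a block $W$, let $\Lambda_W$ be the projection of $\Lambda$ to $W$, and choose an integer $N\ge1$ with $N\OO_K\Lambda_W\subset\Lambda$. Let $U_W$ be the group of units of $\OO_K$ that are congruent to $1$ modulo $N$ and positive at all real places. It acts on $W$ by scalars and trivially on the other blocks. It preserves $\Lambda$ and acts trivially on $\Lambda_W/(\Lambda\cap W)$. Put $U=\prod_WU_W$. The first lemma extends the reduction in \cite[Section 3.1]{BDXZ}.

\begin{lemma}\label{lem:blocks}
The algebra $E$ is a product of number fields, each with a real place. We have $C=\prod_W\prod_vC_W^v$, with $C_W^v=W^v$ for complex $v$. The group $U$ has finite index in $\Gamma(C,\Lambda)$. In particular, $S$ is $(R,G)$-finitely generated if and only if it is generated by finitely many $U$-orbits.
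\end{lemma}
\begin{proof}
Define homomorphisms $\chi_\ell:E\to\RR$ by $\ell A=\chi_\ell(A)\ell$. If all of them vanish at $A$, then the columns of $A$ lie in $L\cap\QQ^n=0$. So $E$ embeds in a power of $\RR$, which gives the first claim. Each $\chi_\ell$ is a real place $v$ of one factor, and $\ell$ factors through the projection to $W^v$. This gives the product decomposition, and shows that $U$ preserves $C$. The elements of $\Gamma(C,\Lambda)$ that preserve every facet form a subgroup of finite index. It lies in $\prod_K\OO_K^\times$, where $U$ has finite index. Finally, $U$ is finitely generated.
\end{proof}

By Dirichlet's unit theorem, the vectors $(\log|u^v|)_v$ with $u\in U_W$ form a lattice in the hyperplane $\sum_v[K_v:\RR]\,t_v=0$. For $K\ne\QQ$ this has three consequences.
\begin{itemize}
\item[(U1)] Fix a norm on each $W^v$. There is a constant $c$ such that every orbit in $W$ contains a point with $|x^v|\le c|x^w|$ for all $v,w$.
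\item[(U2)] For each $v$, some sequence in $U_W$ tends to $0$ at all other places.
\item[(U3)] If $K$ is totally real and $v\ne w$, every subgroup of finite index contains a sequence with $u_j^v\to0$, $u_j^w\to\infty$, and $u_j^t\to1$ for $t\ne v,w$. Indeed, a lattice has arbitrarily long vectors arbitrarily close to any ray from the origin.
\end{itemize}

The totally positive elements span $K$ and preserve each face of $C_W$, which is why strata are $K$-subspaces. There are finitely many strata, including $0$ and $W$. For a stratum $X$, the cone $C_X$ is full-dimensional in $X_\RR$, and its interior is always taken in $X_\RR$. A point of $C\cap X$ that is not interior lies in a smaller stratum. If a sum of points of $C\cap W$ lies in $X$, then so does each term. For any $K$-subspace $Y$ we write $S[Y]=S\cap\Lambda[Y]$. Note also that $x\in W$ and $x^v\in Y^v$ imply $x\in Y$.

\begin{lemma}\label{lem:faces}
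Let $W$ be facewise rational and $X$ a stratum. For real $v$, every face of $C_X^v$ spans $Y^v$ for some stratum $Y\subset X$. Each $X\cap N_v$ is a stratum, and $L\cap Z_\RR=\bigoplus_v(Z\cap N_v)^v$ for every $K$-subspace $Z\subset W$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a face of $C_X^v$. The points $r\in C\cap X$ with $r^v\in\Phi$ are the rational points of a face of $C_W$, and their components $r^v$ generate $\Phi$. Take for $Y$ their span. For the minimal face we get $Y^v=L\cap X^v$, and hence $Y=X\cap N_v$. For complex $v$ we have $N_v=W$. Taking $X=W$ shows that $L\cap W^v=N_v^v$ for all $v$, which implies the last claim.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $Z$ be a finite-dimensional $K$-space, $M\subset Z$ a lattice of full rank, and $Z_v$ subspaces with $\sum_vZ_v=Z$. Then $M+\bigoplus_vZ_v^v$ is dense in $Z_\RR$.
\end{lemma}
\begin{proof}
Otherwise, by Kronecker's theorem, a nonzero $\QQ$-linear form on $Z$ vanishes on $\bigoplus_vZ_v^v$. Write it as $\operatorname{Tr}_{K/\QQ}\circ f$ with $f$ linear over $K$. Vanishing on $Z_v^v$ means that $f(Z_v)=0$, so $f=0$.
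\end{proof}

\subsection{Necessary conditions}\label{sec:nec}
In this subsection $S$ is generated by $U\cdot R$ with $R$ finite, and \emph{generator} means an element of $U\cdot R$.

\begin{lemma}\label{lem:nec0}
Every block is facewise rational.
\end{lemma}
\begin{proof}
Let $X$ be a stratum and $v$ a real place. Every $x\in S\cap X$ is a sum of vectors $ur_W$ with $u\in U_W$, $r\in R$ and $r_W\in X$. So $x^v$ lies in the closed cone generated by these finitely many $r_W^v$. The rays through $S\cap X$ are dense in $C_X$, so that cone is $C_X^v$.
\end{proof}

Fix a block with $K\ne\QQ$. Call a generator $g$ \emph{rigid} if $g_W\notin\bigcup_vN_v$. If $r\in R$ is rigid, then $\|r_W^v\|>0$ for all $v$, so a bound on $\|ur_W\|$ bounds all conjugates of $u\in U_W$. By additivity of the seminorm,
\begin{equation}\label{eq:rigid}
\{z_W: z\text{ is a sum of rigid generators},\ \|z_W\|\le T\}\quad\text{is finite for every }T.
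\end{equation}
In particular there is $\epsilon>0$ with $\|g_W\|\ge\epsilon$ for all rigid $g$.

\begin{lemma}\label{lem:nec1}
Condition \textup{(i)} holds.
\end{lemma}
\begin{proof}
Put $Y=D_X$ and $O=\{y\in\inte C_Y:\|y\|<\epsilon\}$. This set is nonempty because the $X_v$ are strata. By Lemmas~\ref{lem:faces} and~\ref{lem:dense}, $\Lambda\cap Y$ is dense in $Y_\RR$ for the seminorm. If $z\in\Lambda[Y]$ and $z_W\in O$, then $z$ is a sum of nonrigid generators, so $z\in\sum_vS[X_v]$. If moreover $z\in W$, then the components of these generators in the other blocks are rational points of $C$ with sum zero, so they vanish. Thus
\begin{equation}\label{eq:small}
\Lambda\cap O\subset\sum_v(S\cap X_v).
\end{equation}

The closed cone $\sum_vC_{X_v}$ contains $\Lambda\cap O$ and $L\cap Y_\RR$. It therefore contains $O$, and equals $C_Y$. The group generated by $\Lambda\cap O$ is dense for the seminorm and contains all elements of $\Lambda\cap Y$ of small seminorm, so it is $\Lambda\cap Y$. Hence $\Lambda\cap Y=\sum_v(\Lambda\cap X_v)$. Any $z\in\Lambda[Y]$ can be translated by an element of this group so that $z_W\in O$. It follows that the $X_v$ add integrally.

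Let $\widetilde Y$ be the quotient of $\bigoplus_vX_v$ by the span of the two-term relations, with the natural maps $\iota_v:X_v\to\widetilde Y$ and $\pi:\widetilde Y\to Y$. We must show that $\ker\pi=0$. Put
\[
\widetilde L=\bigoplus_v(\iota_vX_v)^v,\qquad M=\sum_v\iota_v(\Lambda\cap X_v).
\]
Then $M$ is a lattice in $\widetilde Y$, and $\pi$ maps $\widetilde L$ isomorphically onto $L\cap Y_\RR$. Since $\iota_w=\iota_v$ on $X_w\cap X_v$, the map $\iota_w$ sends $L\cap(X_w)_\RR=\bigoplus_v(X_w\cap X_v)^v$ into $\widetilde L$. So $\dist(\iota_wx,\widetilde L)\le c\|x\|$ for a constant $c$. By \eqref{eq:small} and additivity, every $y\in\Lambda\cap O$ has a preimage $\tilde y\in M$ with $\dist(\tilde y,\widetilde L)\le c\|y\|$.

Let $k\in(\ker\pi)_\RR$. By Lemma~\ref{lem:dense} there are $m_j\in M\cap\pi^{-1}(O)$ converging to $k$ modulo $\widetilde L$. Their images $y_j$ satisfy $\|y_j\|\to0$, so the points $m_j-\tilde y_j\in M\cap\ker\pi$ also converge to $k$ modulo $\widetilde L$. As $\widetilde L\cap(\ker\pi)_\RR=0$, they converge to $k$. Thus the discrete group $M$ contains the vector space $(\ker\pi)_\RR$, which must be zero.
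\end{proof}

\begin{lemma}\label{lem:nec2}
Condition \textup{(ii)} holds.
\end{lemma}
\begin{proof}
Put $L_W=L\cap W_\RR\subset D_\RR$. Given $p\in C_W$, choose a face $F$ of $C_W$ of least dimension meeting $p-C_D$. Then $F\cap D_\RR=L_W$, since subtracting a multiple of any other point of $F\cap D_\RR$ would lead to a smaller face. So the finitely many cones $F+C_D$ with $F\cap D_\RR=L_W$ cover $C_W$, and the full-dimensional ones already do. Fix $F$ giving a full-dimensional one, and let $X$ be its stratum. We claim that
\begin{equation}\label{eq:claim}
z\in\Lambda[W],\ f\in F,\ z_W-f\in D_\RR\quad\Longrightarrow\quad f\in(C\cap X)+L_W\ \text{ and }\ z\in\Lambda[X]+\Lambda[D].
\end{equation}

By Lemma~\ref{lem:dense} there are $y_j\in\Lambda\cap D$ such that $z_W+y_j-f$ lies in $C_D$ and tends to $0$ in seminorm. Then $z+y_j\in S$. Write $z+y_j=a_j+b_j$, where $a_j$ is a sum of rigid generators and $b_j\in S[D]$. By \eqref{eq:rigid} we may assume that $(a_j)_W=a$ is constant. Now $(b_j)_W$ tends to $f-a$ in seminorm, so $f-a\in C_D$. Since $F$ is a face, $a\in F$ and $f-a\in F\cap D_\RR=L_W$. Hence $a\in C\cap X$, and the decomposition $z=a_j+(b_j-y_j)$ proves \eqref{eq:claim}.

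By scaling, $F\cap(W+D_\RR)\subset(C\cap X)+L_W$. The left side is dense in $F$, because the span of $F$ maps onto $W_\RR/D_\RR$. Therefore $F=C_X+L_W$, which gives $F+C_D=C_X+C_D$ and $X+D=W$. Suppose $0\ne d\in X\cap D$, and take $f\in X\cap\inte C_X$. For small real $t$ the points $f+td$ lie in $F\cap(W+D_\RR)$, and they are distinct modulo $L_W$ because $d\notin L$. This is impossible, as $X$ is countable. So $W=X\oplus D$.

Finally, any $z\in\Lambda[W]$ satisfies $z_W\in F+D_\RR$ after we add a large multiple of a point of $\Lambda\cap\inte C_X$. By \eqref{eq:claim}, $X$ and $D$ add integrally.
\end{proof}

Now let $X\ne0$ be a stratum with $X\cap D=0$. Then $K$ is totally real and $C_X$ is pointed. By Lemma~\ref{lem:faces}, each facet of $C_X^v$ spans $H^v$ for a stratum $H$, and each extreme ray of $C_X^w$ is spanned by $s^w$ for some $s\in C\cap X$. These form a $(v,w)$-pair whenever $v\neq w$ and $s\notin H$. In particular pairs exist. The next proof moves a point along a sequence of units, as is done for one cone in \cite[Section 4]{BDXZ}.

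\begin{lemma}\label{lem:pair}
Let $(H,s)$ be a $(v,w)$-pair of $C_X$, and write $x=\rho(x)+\alpha(x)s$ with $\rho(x)\in H$ and $\alpha(x)\in K$. Then $H$ and $Ks$ add integrally, $\rho(C_X^w)\subset C_X^w$, and $C_X^t=C_H^t\oplus\RR_{\ge0}s^t$ for all $t\ne v,w$.
\end{lemma}
\begin{proof}
Let $O\subset\inte C_X$ be the product of the open cones
\[
O^v=\inte C_H^v+\RR_{>0}s^v,\qquad O^w=\{x\in\inte C_X^w:\alpha(x)>0\},\qquad O^t=\inte C_X^t\quad(t\ne v,w).
\]
Take $z\in\Lambda[X]$ with $z_W=y+as\in O$, where $y\in H$. Choose distinct units $u_j$ as in (U3) with $(u_j-1)as\in\Lambda$. Then $z_j=z+(u_j-1)as$ lies in $S$ for large $j$.

Let $g$ be a generator occurring in a decomposition of $z_j$, and write $g_W=y'+u_jbs$ with $y'\in H$. The point $(y',b)$ lies in the fixed lattice $\rho(\Lambda_W\cap X)\times\alpha(\Lambda_W\cap X)$. We bound it independently of $j$, using that $g_W$ and $y+u_jas-g_W$ lie in the pointed cone $C_X$.
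\begin{itemize}
\item At $t\ne v,w$, the vector $g_W^t$ is bounded and $u_j^t\to1$.
\item At $v$, the vector $g_W^v$ is bounded, and the facet inequality $\alpha\ge0$ gives $0\le b^v\le a^v$.
\item At $w$, we have $|g_W^w|\le c\,u_j^w$, which bounds $b^w$. The cone $\rho(C_X^w)$ is pointed because $s^w$ is extreme, and it contains $y'^w$ and $y^w-y'^w$. This bounds $y'^w$.
\end{itemize}
So $(y',b)$ ranges over a finite set. If $y'$ and $b$ are both nonzero, the lines $K(y'+u_jbs)$ are distinct for distinct $j$. But the $W$-components of generators lie on finitely many $K$-lines. Hence $z_j\in S[H]+S[Ks]$ for large $j$. It follows that $z\in\Lambda[H]+\Lambda[Ks]$ and that $y,as\in C$.

Any $z\in\Lambda[X]$ can be translated by an element of $(\Lambda\cap H)+(\Lambda\cap Ks)$ so that $z_W\in O$. Thus $H$ and $Ks$ add integrally. By density of the rational rays, $\rho$ and $1-\rho$ map $O$ into $C$. This gives the other claims, since $\rho(O^w)=\rho(\inte C_X^w)$.
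\end{proof}

\begin{lemma}\label{lem:nec3}
Condition \textup{(iii)} holds.
\end{lemma}
\begin{proof}
It remains to determine the shape of $C_X$. Suppose first that $[K:\QQ]\ge3$, and take a $(v,w)$-pair $(H,s)$ and a third place $t$. By Lemma~\ref{lem:pair}, $(H,s)$ is also a $(t,w)$-pair and a $(v,t)$-pair. Applying the lemma to these, we get the same splitting at $v$ and at $w$. So $C_X=C_H\oplus C_{Ks}$, and by induction $C_X$ is a direct sum of orthants.

Now let $K$ be quadratic. Let $\mathcal A$ and $\mathcal B$ be sets of $K$-linear forms on $X$ giving the facet inequalities of $C_X^\sigma$ and $C_X^\tau$. Let $s_1,\dots,s_m\in C\cap X$ give the extreme rays of $C_X^\tau$. If $\alpha\in\mathcal A$ and $\alpha(s_j)\ne0$, Lemma~\ref{lem:pair} shows that
\[
s_k^\tau-\bigl(\alpha(s_k)/\alpha(s_j)\bigr)^\tau s_j^\tau\in C_X^\tau .
\]
Since $s_k^\tau$ is extreme, the ratio is at most $0$ for $k\ne j$. So at most two of the numbers $\alpha(s_j)^\tau$ are nonzero, and if two are, they have opposite signs. Consequently a real relation $\sum c_js_j^\tau=0$ implies that every $\alpha\in\mathcal A$ vanishes on $\sum|c_j|s_j^\tau$. As $\mathcal A$ spans the dual space and $C_X^\tau$ is pointed, all $c_j$ vanish. Thus $C_X^\tau$ is simple, $\mathcal B$ is a basis, and each member of $\mathcal A$ is a combination of at most two members of $\mathcal B$. The same holds with $\mathcal A$ and $\mathcal B$ exchanged.

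Elements of $K$ take all pairs of signs, so we may rescale to make proportional members of $\mathcal A$ and $\mathcal B$ equal. Put $\mathcal I=\mathcal A\cap\mathcal B$. A form $\alpha\in\mathcal A\setminus\mathcal I$ involves exactly two forms $\beta,\beta'\in\mathcal B$, not both in $\mathcal I$. There are two cases.
\begin{itemize}
\item If $\beta'\in\mathcal I$, then $\beta$ is a combination of $\alpha$ and $\beta'$. We attach $\alpha$ and $\beta$ to $\beta'$.
\item If $\beta,\beta'\notin\mathcal I$, then each involves exactly two members of $\mathcal A$. These are the same two, $\alpha$ and some $\alpha'$, since otherwise at least two would survive in the combination that gives $\alpha$. So $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ span the same plane.
\end{itemize}
This partitions the two bases into groups with matching spans, and $C_X$ is the corresponding direct sum. A group of the second kind gives a pinwheel. A group of the first kind consists of a form $a\in\mathcal I$ and $k\ge0$ attached couples $\alpha_j,\beta_j$. Write $a=b_j+c_j$ with $b_j\in K\alpha_j$ and $c_j\in K\beta_j$. The vector $s_i$ on which $a$ is nonzero has $b_j(s_i)=a(s_i)$, which is positive at $\sigma$. So the facet inequality of $\alpha_j$ is $b_j^\sigma\ge0$. By symmetry, that of $\beta_j$ is $c_j^\tau\ge0$. The summand is an orthant if $k=0$ and a star otherwise.
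\end{proof}

\subsection{Sufficiency of the conditions}
Let $W$ be a facewise rational block with $K\ne\QQ$. The lemmas of this subsection use the product decomposition of $C$, but not the maximality of $E$. The first is the balancing argument of \cite{Shi} and \cite[Section 3.2]{BDXZ}, which still works when some places carry no inequality.

\begin{lemma}\label{lem:line}
For $0\ne r\in C\cap W$ there is a rational polyhedral cone $\Pi\subset C_{Kr}$ with $U_W\Pi\supset C\cap Kr$. Hence $S\cap Kr$ is generated by finitely many $U_W$-orbits.
\end{lemma}
\begin{proof}
By (U1), each orbit meets the closed cone $\{x\in C_{Kr}:|x^v|\le c|x^w|\text{ for all }v,w\}$. The unit vectors of this cone form a compact subset of $\inte C_{Kr}$, so they lie in a rational polytope inside $C_{Kr}$. Let $\Pi$ be the cone it generates, and apply Gordan's lemma.
\end{proof}

The next lemma turns a real decomposition into an integral one.

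\begin{lemma}\label{lem:glue}
Let $X_1,\dots,X_k\subset W$ be $K$-subspaces, each spanned by its points in $C$, and let $Y$ be their sum. Suppose that $C_Y=\sum_jC_{X_j}$, and that $Z=\ker(\bigoplus_jX_j\to Y)$ is the sum of the subspaces $Z_v=Z\cap(N_v)^k$. If $x_j\in X_j$ and $\sum_jx_j\in\inte C_Y$, then there is $(y_j)\in Z\cap\Lambda^k$ with $x_j+y_j\in C$ for all $j$.
\end{lemma}
\begin{proof}
The full-dimensional cone $Q=\prod_jC_{X_j}$ maps onto $C_Y$, so its interior maps onto $\inte C_Y$. Hence the set of $(y_j)\in Z_\RR$ with $(x_j+y_j)\in\inte Q$ is nonempty and open. It is invariant under translation by $\bigoplus_vZ_v^v$, so it meets $Z\cap\Lambda^k$ by Lemma~\ref{lem:dense}.
\end{proof}

\begin{lemma}\label{lem:free}
Let $X\subset N_v$ be a stratum. Then $S\cap X$ is generated by finitely many $U_W$-orbits, and $C\cap\Lambda_W\cap X=U_WT+(S\cap X)$ for a finite set $T$.
\end{lemma}
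\begin{proof}
By induction on $\dim X$ it suffices to treat points $x\in\inte C_X$. Choose nonzero $r_1,\dots,r_k\in S\cap X$ that generate the group $\Lambda\cap X$ and whose components generate $C_X^w$ for every real $w$. The lines $Kr_j$ satisfy the hypotheses of Lemma~\ref{lem:glue}, with $Z=Z_v$. If $x\in S$, write it as an integer combination of the $r_j$. The lemma then gives $x\in\sum_j(S\cap Kr_j)$, and Lemma~\ref{lem:line} proves the first claim.

For the second, put in $T$ a representative of each class of $C\cap\Lambda_W\cap X$ modulo $\Lambda\cap X$. Let $r$ represent $x$, and use (U2) to choose $u\in U_W$ very small at all places other than $v$. Then $x-ur\in S\cap X$, because $X^v\subset L$.
\end{proof}

\begin{lemma}\label{lem:suf1}
If \textup{(i)} holds, then $S[D_X]=\sum_vS[X_v]$ for every stratum $X$.
\end{lemma}
\begin{proof}
We use induction on $\dim X$. Let $z\in S[D_X]$ and $x=z_W$. Suppose $x\in\inte C_{D_X}$, and write $z=\sum_vz_v$ with $z_v\in\Lambda[X_v]$. A two-term relation between $X_v$ and $X_w$ has both entries in $N_v$. So Lemma~\ref{lem:glue} applies, and corrects the $z_v$ to elements of $S[X_v]$ with the same sum.

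Otherwise some facet normal $\ell$, belonging to a real place $w$, vanishes at $x$ but not on $X$. By (i) and facewise rationality, $x^w$ is a positive combination of vectors $r^w$ with $r\in C\cap\bigcup_vX_v$. All these $r$ satisfy $\ell(r)=0$, and $x$ lies in their $K$-span. So $x\in D_{X'}$ for the smaller stratum $X'$ spanned by $C\cap X\cap\ker\ell$, and induction applies.
\end{proof}

\begin{lemma}\label{lem:suf3}
If \textup{(iii)} holds and $X$ is a stratum with $X\cap D=0$, then $S[X]$ is generated by elements whose $W$-components lie in finitely many $U_W$-orbits.
\end{lemma}
\begin{proof}
Say that $z\in S[X]$ \emph{splits} if it is a sum of two elements of $S$ with nonzero $W$-components. Since $C_X$ is pointed, the elements that do not split generate $S[X]$. Let $z$ be one of them. By induction we may assume that $X\neq0$ and $x=z_W\in\inte C_X$. When $\dim_KX\ge2$, the point $x$ lies in neither member of a pair, so (iii) gives
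\begin{equation}\label{eq:nosplit}
x\notin C_H+C_{Ks}\qquad\text{for every pair }(H,s).
\end{equation}
In particular, in that case $C_X$ has no orthant summand.

Suppose that $C_X$ has a star summand. Let $a,b_j$ be the coordinates of $x$ in it, and put $c_j=a-b_j$. If some $b_j^\tau<0$, then replacing $b_j$ by $0$ gives a point $y\in C$ with $x-y\in C$. This violates \eqref{eq:nosplit} for the pair formed by $\{b_j=0\}$ and the $b_j$-axis. The case $c_j^\sigma<0$ is symmetric. So all $b_j$ and $c_j$ are totally positive. Let $s=(1,\dots,1)$ in this summand, and choose $j$ with $b_j^\sigma$ least. Subtracting $b_js$ from $x$ replaces $a$ by $c_j$ and $b_i$ by $b_i-b_j$, and it fixes every $c_i$. The result lies in $C$, which violates \eqref{eq:nosplit} for the pair $(\{b_j=0\},s)$.

Suppose that $C_X$ is the direct sum of a pinwheel on $Kp\oplus Ks$ and a cone $C_{X'}$ with $X'\ne0$. Apply (iii) to the pair $(Kp\oplus X',s)$, and then to the pair $(X',p)$ of the stratum $Kp\oplus X'$. This gives $\Lambda[X]=\Lambda[Kp\oplus Ks]+\Lambda[X']$, so $z$ splits.

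Hence $C_X$ is a single orthant or a single pinwheel. In the pinwheel case, suppose $x^\sigma\notin\cone(s^\sigma,t^\sigma)$. After possibly exchanging $p$ and $q$, the point $x^\sigma$ lies in both $\cone(p^\sigma,s^\sigma)$ and $\cone(p^\sigma,t^\sigma)$. After possibly exchanging $s$ and $t$, we have $x^\tau\in\cone(p^\tau,s^\tau)$. This violates \eqref{eq:nosplit} for $(Kp,s)$. So $x^\sigma\in\cone(s^\sigma,t^\sigma)$, and by symmetry $x^\tau\in\cone(p^\tau,q^\tau)$.

In both cases (U1) moves $x$ into a fixed closed cone whose nonzero points are interior to $C_X$. Fix $0\ne r\in S\cap X$. Every sufficiently long $x$ in that cone has $x-r\in C\setminus\{0\}$, and then $z=(z-r)+r$ splits. So there are finitely many possibilities for $x$ up to $U_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Necessity was proved in Section~\ref{sec:nec}. Assume the conditions, and let $W$ be a block with $K\ne\QQ$. By (ii), every $z\in S$ lies in $\Lambda[X]+\Lambda[D]$ for a stratum $X$ with $W=X\oplus D$ and $z_W\in C_X+C_D$. As the sum is direct, $z\in S[X]+S[D]$. By Lemmas~\ref{lem:suf1} and~\ref{lem:suf3}, $S$ is therefore generated by elements satisfying
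\begin{equation}\label{eq:reduced}
z_W\in B_W\cup\bigcup_vN_v,
\end{equation}
where $B_W$ is a finite union of $U_W$-orbits lying in pointed strata. Enlarge $B_W$ by all $y\in C\cap\Lambda_W$ such that $b-y\in C$ for some $b\in B_W$. By pointedness, it is still a finite union of orbits. Now \eqref{eq:reduced} passes from a sum of elements of $S$ to each term. Treating the blocks in turn, we see that $S$ is generated by elements $z$ satisfying \eqref{eq:reduced} for all blocks with $K\ne\QQ$ at once.

Take such a $z$. If $z_W\in N_v$, Lemma~\ref{lem:free} lets us subtract an element of $S\cap N_v$ so that $z_W$ lies in one of finitely many $U_W$-orbits. For a block with $K=\QQ$, Gordan's lemma lets us subtract an element of $S\cap W$ so that $z_W$ lies in a finite set. These subtractions do not change the other components, so the remainders form finitely many $U$-orbits. The subtracted elements come from finitely many semigroups, each generated by finitely many $U$-orbits. Lemma~\ref{lem:blocks} completes the proof.
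\end{proof}

\subsection{Finite generation for every lattice}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Theorem~\ref{thm:poly} we may assume facewise rationality and consider a block with $K\ne\QQ$. If $N_v=W$ for some $v$, then (i) holds because $X_v=X$, (ii) holds with $X=0$, and (iii) is empty. If $\dim_KW=1$ and all $N_v$ vanish, then $C_W$ is an orthant and (i)--(iii) are trivial.

Suppose instead that $\dim_KW\ge2$ and $N_v\ne W$ for all $v$. Let $\mathcal F$ consist of the proper strata, together with $D$ if $D\ne W$. Take a lattice $M\subset W$, a point $x\in M$ outside all members of $\mathcal F$, and a prime $p$ so large that $x\notin pM+X$ for all $X\in\mathcal F$. Let $\Lambda$ be the direct sum of $M+\ZZ\,x/p$ and lattices in the other blocks. Then $\Lambda\cap X\subset M$ for all $X\in\mathcal F$, so members of $\mathcal F$ with sum $W$ never add integrally. Thus (i) fails if $D=W$, (ii) fails if $0\ne D\ne W$, and (iii) fails if $D=0$.
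\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
(1) After removing rational lines, $\ell$ is injective on $\QQ^n$. There is one block, and its field is $K=\{a\in\RR:a\,\ell(\QQ^n)\subset\ell(\QQ^n)\}$. So the stated condition means $\dim_KW=1$. Such a block is facewise rational, and Theorem~\ref{thm:stable} applies. Conversely, $N_v=0$ at the place $v$ of $\ell$. If the semigroup is $(R,G)$-finitely generated, Lemmas~\ref{lem:faces} and~\ref{lem:nec0} show that the hyperplane $L\cap W^v$ of $W^v$ is zero. Hence $\dim_KW=1$.

(2) We may assume $K\ne\QQ$. Let $w$ be the given real place, $W=K^m$ and $C=P\times\prod_{v\ne w}W^v$. The strata are the $K$-spans of the faces of $P$. Since elements of $K$ take all sign patterns, $W$ is facewise rational. Apply Lemma~\ref{lem:free} to $X=W=N_v$ for a place $v\ne w$.

(3) For a simple cone, $E$ consists of the rational matrices having the extreme rays as eigenvectors. It contains a matrix with distinct eigenvalues exactly when $\dim_\QQ E=n$, that is, when $\dim_KW=1$ for all blocks. The last alternative of Theorem~\ref{thm:stable} is excluded by pointedness. A rational block with $K=\QQ$ has dimension one, since the projections onto its rays belong to $E$.
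\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
For pointed cones, combine Theorem~\ref{thm:general} and Proposition~\ref{prop:3d}. A non-pointed cone of dimension at most three is polyhedral, and we may remove its rational lines. Every block with $K\ne\QQ$ then has $\dim_KW=1$. If $C\cap\ZZ^n$ is $(R,G)$-finitely generated, the other blocks are rational by Lemma~\ref{lem:nec0}. The product of their cones with the cones $\Pi$ of Lemma~\ref{lem:line} shows that $C$ is of polyhedral type. The converse follows from Gordan's lemma, since $\Gamma(C,\ZZ^n)$ is finitely generated by Lemma~\ref{lem:blocks}. For $n\ge4$ see Example~\ref{ex:star}.
\end{proof}

\section{Examples in dimensions four and six}\label{sec:examples}

In each example $\QQ^n=K^2$, with coordinates $(a,b)$, and the facet normals involve the three forms $a$, $b$ and $a-b$. The algebra $E$ commutes with $K$ and preserves the kernels of these forms, so $E=K$. The three kernels are the proper nonzero strata, and the block is facewise rational because elements of $K$ take all sign patterns. For $K=\QQ(\sqrt2)$ we use the lattices
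\[
\Lambda_0=\ZZ[\sqrt2]^2\cong\ZZ^4,\qquad\Lambda_1=\Lambda_0+\ZZ\cdot\tfrac12(1,\sqrt2).
\]
Any two of the three kernels add integrally in $\Lambda_0$. No two do so in $\Lambda_1$, since $\Lambda_1\setminus\Lambda_0$ meets none of them.

\begin{example}[A star]\label{ex:star}
Let $K=\QQ(\sqrt2)$ and $C=\{a^\sigma,a^\tau,b^\sigma,(a-b)^\tau\ge0\}$. This is a simple cone in $\RR^4$ with four irrational rays, and $D=0$. Condition (iii) holds for $\Lambda_0$ and fails for $\Lambda_1$. So $C\cap\Lambda_0$ is $(R,G)$-finitely generated, while $C$ is not of polyhedral type by Theorem~\ref{thm:general}. No matrix in $E=K$ has four distinct eigenvalues, so the conjecture of \cite{BDXZ} fails for $\Lambda_0$. Products with $\RR_{\ge0}^{n-4}$ behave in the same way for every $n\ge4$.
\end{example}

\begin{example}[Dependence on the lattice with a line]\label{ex:line}
Let $K=\QQ(\sqrt2)$ and $C=\{a^\sigma,b^\sigma,(a-b)^\tau\ge0\}$. Here $L$ is an irrational line and $D=N_\tau=\{a=b\}$. Conditions (i) and (iii) are trivial. The two strata $X=\{a=0\}$ and $X=\{b=0\}$ give cones $C_X+C_D$ that cover $C$, and both are needed. So (ii) holds for $\Lambda_0$ and fails for $\Lambda_1$.
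\end{example}

\begin{example}[An obstruction for every lattice]
Let $K$ be a totally real cubic field with places $\sigma,\tau,\omega$, and let $C=\{a^\sigma,b^\tau,(a-b)^\omega\ge0\}\subset\RR^6$. Then $N_\sigma,N_\tau,N_\omega$ are three distinct lines in $K^2$. They satisfy a three-term relation and no two-term relation. So (i) fails, and $C\cap\Lambda$ is not $(R,G)$-finitely generated for any lattice.
\end{example}

\begin{example}[Pointedness is needed in Theorem~\ref{thm:general}]
Take the inequalities of Example~\ref{ex:line} over a totally real cubic field. The third place carries no inequality, so $C\cap\Lambda$ is $(R,G)$-finitely generated for every lattice by Theorem~\ref{thm:stable}. If $C$ were of polyhedral type, then $U\Pi\supset C\cap\QQ^6$ for some rational polyhedral cone $\Pi\subset C$. For large $c$, the inequalities $|b^\tau|\le c\,b^\sigma$ and $|(a-b)^\sigma|\le c\,(a-b)^\tau$ hold on the rational generators of $\Pi$, and hence on $\Pi$. Their product
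\[
|b^\tau(a-b)^\sigma|\le c^2\,b^\sigma(a-b)^\tau
\]
is invariant under $U$, so by density it would hold on all of $C$. It fails at the points with $b^\sigma=0$ and $a^\sigma b^\tau\ne0$.
\end{example}

\end{document}
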